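\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Cosmological Bounce with Positive Energy Density\\ and Constant Bulk Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In general relativity, a spatially flat isotropic bounce requires the energy density to vanish, and the viscous models proposed so far share this feature. We show that a tilted fluid can avoid it, and we determine exactly which Bianchi geometries allow this. For matter with positive rest-frame density $\rho$, the bound $3H^2\ge\rho$ excludes a bounce in types I, II, V and VI$_h$ with $-1/3\le h\le0$, whatever the stresses and the tilt. In every other type a fluid with positive bulk viscosity can bounce. We then construct geodesically complete bounces on the three-torus, without a cosmological constant, for an Israel--Stewart fluid with $p=\omega\rho$, $0<\omega<1$, and any constant bulk viscosity $\zeta>0$. The flow is helical and causal at all times, its entropy strictly increases, and $\rho$ stays arbitrarily close to a prescribed positive value. These solutions are nonlinearly stable for all time under homogeneous perturbations, and on finite time intervals under perturbations without symmetry.
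\end{abstract}

\section{Introduction}\label{sec1}

Bouncing cosmologies replace the initial singularity by a transition from contraction to expansion \cite{NB,BP}. In general relativity (GR) this calls for a negative pressure, and bulk viscosity is a natural source of one \cite{Brevik}. By a bounce we mean an instant at which the mean Hubble parameter satisfies $H=0$ and $\dot H>0$. It is reasonable to ask the following of a viscous bounce:
\begin{itemize}
\item The viscosity is a finite, positive function of the state of the fluid, and the entropy does not decrease.
\item The energy density and temperature of the fluid are positive.
\item Signals are subluminal, the spacetime is geodesically complete, and the bounce survives changes of the initial data.
\end{itemize}

Mazumdar, Gohain and Bhuyan \cite{MGB} obtained exact flat FLRW bounces from the Eckart law \cite{Eckart} with $\zeta=\zeta_0(t-t_0)^{-2n}H$. This coefficient contains the bounce time explicitly, is negative during contraction and diverges at $t_0$, where $\rho=0$. Y{\i}ld{\i}z, Kayk{\i} and G\"udekli \cite{YKG} obtained flat FLRW bounces with $\zeta\ge0$ in the Israel--Stewart theory \cite{IS}. Their GR solutions again have $\rho=0$ at the bounce, and they leave anisotropic models open. Anisotropy of the usual kind makes matters worse. For a fluid at rest in the homogeneous slices, a positive density at the bounce requires positive spatial curvature \cite{SDE}, and in the recent Bianchi I bounces of Ref.~\cite{BMW} the total density becomes negative.

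We remove this obstruction by letting the fluid move relative to the slices. Such tilted models go back to King and Ellis \cite{KE}; see Ref.~\cite{LDW} for perfect fluids in type VII$_0$. Theorem~\ref{thm1} lists all Bianchi types in which a bounce with $\rho>0$ is possible. Theorem~\ref{thm2} gives solutions on the three-torus that meet all three requirements above. To our knowledge, neither result has appeared before. The price is that the fluid is far from equilibrium and violates the null energy condition at all times.

Section~\ref{sec2} sets up the fluid and the field equations. Section~\ref{sec3} proves the classification and constructs the helical solution. Section~\ref{sec4} describes its observables and energy conditions. Section~\ref{sec5} proves completeness and stability, and Section~\ref{sec6} concludes.

\section{Framework}\label{sec2}

\subsection{The viscous fluid}

We set $8\pi G=1$ and consider
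\begin{equation}\label{einstein}
G_{\mu\nu}=T_{\mu\nu}=(\rho+P)u_\mu u_\nu+Pg_{\mu\nu},\qquad P=\omega\rho+\Pi,\qquad \nabla_\mu(nu^\mu)=0 .
\end{equation}
Here $n>0$ is the particle density and $0<\omega<1$. Write $\Gamma=1+\omega$ and $\Theta=\nabla_\mu u^\mu$, and let a prime denote $u^\mu\nabla_\mu$. The viscous pressure obeys the truncated Israel--Stewart equation
\begin{equation}\label{IS}
\tau\Pi'+\Pi=-\zeta\Theta,\qquad \tau=\frac{\zeta}{b\,n^{2\Gamma}},
\end{equation}
where $\zeta$ and $b$ are arbitrary positive constants.

This relaxation time admits an exact entropy. We find it by the internal-variable method of Refs.~\cite{GAH,GN}; other polytropic models with an exact second law are given in Ref.~\cite{Gav}. Define $y$, $\xi$ and $s$ by
\begin{equation}\label{vars}
y=\frac{\sqrt b}{\Gamma}\,n^\Gamma,\qquad \Pi=-\frac\Gamma2(\xi^2-y^2),\qquad \rho=sy+\frac12(\xi-y)^2 .
\end{equation}
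The physical states are those with $y,\xi,s>0$, and all of them have $\rho>0$. We have $\zeta/\tau=\Gamma^2y^2$, $y'=-\Gamma y\Theta$ and
\begin{equation}\label{W}
W:=-(\rho+P)=\Gamma y(\xi-s-y).
\end{equation}
Differentiating Eq.~\eqref{vars} gives
\[
\Pi'=-\Gamma\xi\xi'-(\zeta/\tau)\Theta,\qquad \rho'=W\Theta+ys'+(\xi-y)\xi' .
\]
Hence Eq.~\eqref{IS} and the energy equation $\rho'=W\Theta$ are equivalent to
\begin{equation}\label{relax}
\xi'=-\frac{\Gamma^2y^2(\xi^2-y^2)}{2\zeta\xi},\qquad s'=\frac{\Gamma^2y(\xi-y)^2(\xi+y)}{2\zeta\xi}\ge0 .
\end{equation}
The entropy per particle is $\mathcal S=\omega^{-1}\ln s$, and the temperature is $\mathcal T=\omega sy/n>0$. At fixed $(\rho,n)$ the entropy is largest exactly at $\Pi=0$, where it is that of an ideal gas. For small $\Pi$ it differs from that value by the usual term $-\tau\Pi^2/(2\zeta n\mathcal T)$. Equation~\eqref{relax} is the second law, with no approximation.

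The sound speed of the nonlinear equations is \cite{BDN}
\begin{equation}\label{sound}
c^2=\omega+\frac{\zeta}{\tau(\rho+P)}=\omega-\frac{\Gamma y}{\xi-s-y},
\end{equation}
and we call a state causal if $0<c^2<1$. Our solutions have $W>0$, a sign that the existence theorem of Ref.~\cite{BDN} does not cover. The equations can nevertheless be written as
\begin{equation}\label{euler}
(-P)'+c^2W\Theta=\Pi/\tau,\qquad W\,u^\nu\nabla_\nu u^{\mu}+(g^{\mu\nu}+u^\mu u^\nu)\nabla_\nu(-P)=0,
\end{equation}
together with Eq.~\eqref{relax}. The variables $(P,u,\xi,s)$ determine $y$ locally, because $\partial P/\partial y=-c^2W/(\Gamma y)\ne0$. Equations~\eqref{euler} have the principal part of the relativistic Euler equations with positive inertia $W$. The system is therefore symmetric hyperbolic for $W>0$ and $0<c^2<1$, with characteristic speeds $0$ and $c$.

\subsection{Homogeneous field equations}

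A Bianchi universe has the metric $-dt^2+g(t)$, where $g(t)$ is left-invariant on a three-dimensional Lie group \cite{EM}. Let $K=\frac12\dot g$ have trace $\theta=3H=3\dot a/a$ and trace-free part $\sigma$, and put $|\sigma|^2=\sigma_{ij}\sigma_{ij}$. Let $R$ be the scalar curvature of $g$, and $R_\pm=\max(\pm R,0)$. Observers normal to the slices measure an energy density $\mu$, a flux $J$ of magnitude $j$, and a stress $S$. In a Fermi-propagated orthonormal frame, Einstein's equations are
\begin{gather}
\tfrac13\theta^2=\mu+\tfrac12(|\sigma|^2-R),\qquad J=-\dv\sigma,\label{constraints}\\
\dot K+\theta K+\mathrm{Ric}=S-\tfrac12(\tr S-\mu)\mathbb I .\label{evolution}
\end{gather}

Suppose $W>0$ and $j>0$, and put $e=J/j$. The fluid then has velocity $-ve$ relative to the slices, with $0<v<1$. With $\gamma=(1-v^2)^{-1/2}$,
\begin{equation}\label{decomp}
j=W\gamma^2v,\qquad \mu=\rho-jv,\qquad S=-(\rho+W)\mathbb I-jv\,e\otimes e .
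\end{equation}
Momentum conservation reads $\dot J+\theta J+KJ+\dv S=0$. It and particle conservation give, for $N=n\gamma$,
\begin{equation}\label{jN}
\frac{dj}{dt}=-\big(\theta+K(e,e)-v\dv e\big)j,\qquad \dot N=-(\theta-v\dv e)N .
\end{equation}
The Raychaudhuri equation becomes
\begin{equation}\label{ray}
\dot\theta=-\tfrac13\theta^2-|\sigma|^2+\rho+jv+\tfrac32W .
\end{equation}

We take $(g,K,J,N,\xi,s)$ as unknowns, in the region $j>0$, $s>0$, $\sqrt b\,N^\Gamma/\Gamma<\xi-s$. The speed $v$ is fixed by
\begin{equation}\label{speed}
j=\sqrt b\,N^\Gamma\gamma^{1-\omega}v\,(\xi-s-y),\qquad y=\frac{\sqrt b}{\Gamma}(N/\gamma)^\Gamma .
\end{equation}
For $N>0$ the right side of the first equation increases from $0$ to $\infty$ with $v$, with positive derivative, so $v$ is a smooth function of the unknowns. Equation~\eqref{evolution}, the two conservation laws, and $\dot\xi=\xi'/\gamma$, $\dot s=s'/\gamma$ thus form a smooth system of ordinary differential equations. These equations make both the spatial part and the $u$-component of $\nabla_\mu T^{\mu\nu}$ vanish. Hence $\nabla_\mu T^{\mu\nu}=0$, and the constraints \eqref{constraints} propagate.

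As $N\to0$, Eq.~\eqref{speed} gives $v\to1$ and $y,W\to0$, locally uniformly in the other unknowns. The system therefore extends continuously to the invariant boundary $N=0$. There $v=1$, $W=0$, and $\xi$, $s$ and $\rho=\xi^2/2$ are constant. We use this boundary only as an auxiliary limit.

\begin{lemma}\label{data}
Let $(g,K)$ be homogeneous, and define $\mu$ and $J$ by Eq.~\eqref{constraints}. If $j>0$ and $\rho_*:=\mu+j>0$, then for every $v$ close to $1$ there is a causal physical state with speed $v$ and $W>0$ that has this $\mu$ and $J$. As $v\to1$,
\[
N\to0,\qquad \xi\to\sqrt{2\rho_*},\qquad s\to(\sqrt2-1)\sqrt{\rho_*}.
\]
\end{lemma}

\begin{proof}
Put $\rho=\mu+jv$, $W=j/(\gamma^2v)$, $\Pi=-\Gamma\rho-W$ and $y=W/(\Gamma\sqrt\rho)$. Equations~\eqref{vars}--\eqref{W} and \eqref{sound} give $\xi^2=y^2+2\rho+2W/\Gamma$, $s=\xi-y-\sqrt\rho$ and $c^2=\omega-W/\rho$. As $v\to1$, both $W$ and $y$ are $O(\gamma^{-2})$, and $N=O(\gamma^{1-2/\Gamma})\to0$ since $\Gamma<2$.
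\end{proof}

\section{Solution}\label{sec3}

\subsection{The geometries that can bounce}

We say that a stress tensor has rest-frame density $\rho$ if $T^\mu{}_\nu u^\nu=-\rho u^\mu$ for a unit timelike vector $u$. This allows any bulk and shear stresses. Type III is counted as VI$_{-1}$.

\begin{theorem}\label{thm1}
\textup{(a)} In Bianchi types I, II, V and VI$_h$ with $-1/3\le h\le0$, every solution of Einstein's equations with rest-frame density $\rho>0$ satisfies $3H^2\ge\rho$. It cannot bounce.

\textup{(b)} In each remaining type, namely IV, VI$_h$ with $h<-1/3$, VII$_h$ with $h\ge0$, VIII and IX, Eqs.~\eqref{einstein}--\eqref{IS} have a causal local solution that bounces with $\rho>0$ and $R<0$. Such a bounce also exists, without the claim of causality, for the Eckart law $\Pi=-\zeta\Theta$ with any smooth $\zeta(\rho,n)>0$.
\end{theorem}

\begin{proof}
The proof compares the flux allowed by the momentum constraint with the shear and curvature needed to support it. For a left-invariant vector field $X$ one has $\dv X=-\tr\ad_X$ and $\sym\nabla X=-\sym\ad_X$. Hence
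\begin{equation}\label{Q}
(\dv\sigma)(X)=\langle\sigma,\sym\ad_X\rangle-\tr\ad_{\sigma X}=:\langle\sigma,Q_X\rangle ,
\end{equation}
where $Q_X$ is symmetric, trace-free and linear in $X$.

In types I--VII the Lie algebra has a two-dimensional abelian ideal. Let $e_3$ be a unit normal to it. Write the action of $\ad_{e_3}$ on the ideal as $M=\alpha\mathbb I+M_0$, with $\tr M_0=0$. The types are as follows \cite{EM}:
\begin{itemize}
\item $M_0=0$: type I if $\alpha=0$, and type V otherwise.
\item $M_0\ne0$ and $\det M_0=0$: type II if $\alpha=0$, and type IV otherwise.
\item $\det M_0<0$ or $\det M_0>0$: type VI$_h$ or VII$_h$ respectively, with $h=\alpha^2/\det M_0$.
\end{itemize}
The scalar curvature is
\begin{equation}\label{R}
-R=|\sym M|^2+(\tr M)^2=6\alpha^2+|\sym M_0|^2 .
\end{equation}
For $f$ in the ideal, Eq.~\eqref{Q} gives
\[
Q_{e_3}=\sym M-2\alpha\,e_3\otimes e_3,\qquad Q_f=-\sym(e_3\otimes Lf),\qquad L=3\alpha\mathbb I+M_0 .
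\]
These two tensors are orthogonal, with $|Q_{e_3}|^2=-R$ and $|Q_f|^2=\frac12|Lf|^2$. Let $\lambda_1\ge\lambda_2\ge0$ be the singular values of $L$. Since $\tr M_0^2=-2\det M_0$, we have $\lambda_1^2+\lambda_2^2=18\alpha^2+2|\sym M_0|^2+2\det M_0$. Therefore
\begin{equation}\label{key}
\max_{|f|=1}|Q_f|^2+R=3\alpha^2+\det M_0-\tfrac12\lambda_2^2 .
\end{equation}

(a) In types I, II and VI$_h$ with $-1/3\le h\le0$, we have $3\alpha^2+\det M_0\le0$. In type V we have $\lambda_2^2=9\alpha^2$. In all these cases Eq.~\eqref{key} is non-positive, so $|Q_X|^2\le-R$ for every unit $X$. It follows that
\[
j\le|\sigma|\sqrt{-R}\le\tfrac12(|\sigma|^2-R).
\]
Let $\vec v$ be the velocity of $u$ relative to the slices. Contracting $T^\mu{}_\nu u^\nu=-\rho u^\mu$ with the unit normal gives $\rho=\mu-J\cdot\vec v\le\mu+j$. Equation~\eqref{constraints} now yields $3H^2\ge\mu+j\ge\rho$.

(b) We first find a metric with
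\begin{equation}\label{good}
|Q_X|^2>-R>0\quad\text{for some unit }X .
\end{equation}
In types IV, VII$_h$ and VI$_h$ with $h<-1/3$, we have $M_0\ne0$ and $3\alpha^2+\det M_0>0$. For any $m>0$, the ideal has a basis in which
\[
M_0=\begin{pmatrix}0&m\\-m^{-1}\det M_0&0\end{pmatrix}.
\]
Declare this basis orthonormal. Then $\lambda_1\ge m$, while $\lambda_1\lambda_2=|\det L|$ does not depend on $m$. So $\lambda_2\to0$ as $m\to\infty$, and Eqs.~\eqref{R} and \eqref{key} give Eq.~\eqref{good} for large $m$.

For types VIII and IX, take an orthonormal frame with $[e_2,e_3]=\nu_1e_1$ and cyclically. Type VII$_0$ has $\nu_1,\nu_2>0=\nu_3$, and a small $\nu_3\ne0$ changes it to VIII or IX according to the sign. The strict inequalities \eqref{good} persist.

Now choose $\theta=0$ and $\sigma=\sqrt{-R}\,Q_X/|Q_X|$. Then $\mu=R=-|\sigma|^2$ and $j\ge\sqrt{-R}\,|Q_X|>-R$, so $\mu+j>0$. Lemma~\ref{data} provides a causal state with $\rho>0$. Since $jv=\rho+|\sigma|^2$, Eq.~\eqref{ray} gives $\dot\theta=2\rho+\frac32W>0$.

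For the Eckart law, use the same data with $(g,K,v,n)$ as unknowns. Define $\mu,J$ by Eq.~\eqref{constraints} and $\rho,W,S$ by Eq.~\eqref{decomp}, and evolve $K$ by Eq.~\eqref{evolution}. The Eckart law reads
\[
\Theta=\gamma^3v\dot v+\gamma(\theta-v\dv e)=(\Gamma\rho+W)/\zeta ,
\]
which determines $\dot v$, and $n'=-n\Theta$ determines $\dot n$. This is a regular system, its solutions satisfy all of Einstein's equations, and the initial $\dot\theta$ is unchanged.
\end{proof}

Tilt is essential outside type IX. Without it, $R\le0$ and the second law give $3H^2\ge\rho\ge\rho_0(a_0/a)^{3\Gamma}$ to the future of any instant $t_0$, where $\rho_0=(sy)(t_0)$. An untilted solution that contracts at $t_0$ therefore ends within a time $2/(\Gamma\sqrt{3\rho_0})$. This includes all flat and open FLRW solutions.

\subsection{A complete bounce on the torus}

\begin{theorem}\label{thm2}
Let $0<\omega<1$, $\zeta>0$, $b>0$, $\rho_*>0$ and $0<\varepsilon<\omega$. Equations~\eqref{einstein}--\eqref{IS} have a smooth solution of type VII$_0$ on $\mathbb R\times T^3$ with the following properties.
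\begin{enumerate}
\item[\textup{(i)}] $H$ has exactly one zero, and $\dot H>0$ there. As $t\to\pm\infty$, $H\to H_\pm$ with $H_-<0<H_+$, and the curvature tends to that of de Sitter space.
\item[\textup{(ii)}] The spacetime is timelike and null geodesically complete, and the polynomial invariants of the Riemann tensor are bounded.
\item[\textup{(iii)}] At all times $|\rho-\rho_*|<\varepsilon\rho_*$, \ $0<-(\rho+P)<\varepsilon\rho_*$ \ and \ $\omega-\varepsilon<c^2<\omega$.
\item[\textup{(iv)}] The particle density and temperature are positive and bounded. The entropy per particle is bounded and strictly increasing.
\end{enumerate}
Properties \textup{(i)--(iv)} hold for all sufficiently close homogeneous data that satisfy the constraints, even if the structure constants are perturbed. In particular, they hold for some solutions of types VIII, IX and VII$_h$ with small $h>0$.
\end{theorem}

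Here we construct the solution on the boundary $N=0$. The proof is completed in Section~\ref{sec5}. Since $\zeta$ and $b$ are arbitrary, we may choose the unit of length so that $\rho_*=3$. Take
\begin{gather}
g=A^2(\vartheta^1)^2+B^2(\vartheta^2+\beta\,dz)^2+C^2dz^2,\label{metric}\\
\vartheta^1=\cos kz\,dx^1+\sin kz\,dx^2,\qquad \vartheta^2=-\sin kz\,dx^1+\cos kz\,dx^2,\notag
\end{gather}
where $A,B,C,\beta$ depend on $t$. This metric descends to a torus with $z$ of period $2\pi/k$. In the coframe $A\vartheta^1$, $B(\vartheta^2+\beta\,dz)$, $C\,dz$, the tensor $K$ has diagonal entries $H_1=\dot A/A$, $H_2=\dot B/B$, $H_3=\dot C/C$. Its only other entry is $K_{23}=\chi=B\dot\beta/(2C)$. Put
\[
r=\sqrt{AB},\qquad H_r=\dot r/r,\qquad \phi=\ln(A/B),\qquad U=(k/C)^2\sinh^2\phi .
\]
The structure constants are $(\nu_1,\nu_2,\nu_3)=(k/C)(e^\phi,e^{-\phi},0)$. Hence $\mathrm{Ric}=\mathrm{diag}(U_\phi,-U_\phi,-2U)$, with $U_\phi=\partial U/\partial\phi$ \cite{Milnor}. The momentum constraint gives $J=\nu_2\chi\,e_1$, so the direction of the flow turns around the $z$-axis.

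At $N=0$ and $\rho=3$ we have $\mu=3-j$ and $S=-3\mathbb I-j\,e_1\otimes e_1$. The coframe rotates in the $23$-plane at the rate $\chi$ relative to a Fermi frame, and Eq.~\eqref{evolution} becomes
\begin{equation}\label{helical}
\begin{aligned}
\dot H_1+\theta H_1&=3-j-U_\phi, &\qquad \dot H_2+\theta H_2&=3+2\chi^2+U_\phi,\\
\dot H_3+\theta H_3&=3-2\chi^2+2U, & \dot\chi&=-(H_1+2H_2)\chi .
\end{aligned}
\end{equation}
At $t=0$ we set $A=B=C=1$, $\beta=H_i=0$ and $\chi=j_0/k$. The Hamiltonian constraint is then $j_0-j_0^2/k^2=3$, and we take the root $j_0=3+O(k^{-2})$. The last of Eqs.~\eqref{helical} integrates to
\begin{equation}\label{jchi}
j=\frac{j_0\,e^{-\phi/2}}{r^3C},\qquad \chi=\frac{jCe^\phi}{k}.
\end{equation}
This shows the mechanism. The moving fluid contributes $-j$ to $\mu$, while the shear needed to support its momentum is only $O(1/k)$.

The limiting equations for $k\to\infty$ are
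\begin{equation}\label{limit}
\dot H_r+\theta H_r=3-\frac j2,\qquad \dot H_3+\theta H_3=3,\qquad j=\frac3{r^3C},\qquad \theta=2H_r+H_3 .
\end{equation}
With $\eta=3t/2$ and $I(\eta)=\int_0^\eta\cosh^{-2/3}x\,dx$, their solution for our data is
\begin{equation}\label{exact}
r_\infty=\cosh^{2/3}\eta,\qquad C_\infty=1+\frac23\,\frac{\sinh\eta}{\cosh^{1/3}\eta}\,I(\eta).
\end{equation}
To check this, note that
\[
r_\infty^2\frac{dC_\infty}{d\eta}=\tfrac23\Big[\big(1+\tfrac23\sinh^2\eta\big)I+\sinh\eta\,\cosh^{1/3}\eta\Big].
\]
The $\eta$-derivative of this expression is $\frac43r_\infty^2C_\infty$, which is the second of Eqs.~\eqref{limit}. The same expression and $H_r=\tanh\eta$ give
\[
H_r^2+2H_rH_3=3-j,\qquad 2\dot H_r+3H_r^2=3,
\]
and half the sum of these is the first of Eqs.~\eqref{limit}. Both scale factors are even and increase with $|t|$. Thus $\theta$ vanishes only at $t=0$, where $\dot\theta=6$. As $t\to\pm\infty$, we have $j\to0$ and $H_r,H_3\to\pm1$.

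\begin{lemma}\label{largek}
Fix $t_1>0$. For large $k$, the solution of Eqs.~\eqref{helical} exists on $[-t_1,t_1]$. As $k\to\infty$, $(r,C)\to(r_\infty,C_\infty)$ in the $C^2$ norm on this interval, and $\phi,\dot\phi,U,\chi\to0$ uniformly.
\end{lemma}

\begin{proof}
Subtracting the first two of Eqs.~\eqref{helical} gives $\ddot\phi+\theta\dot\phi+2U_\phi=-j-2\chi^2$. The energy $E=\dot\phi^2/4+U$ therefore satisfies $E(0)=0$ and
\[
\dot E=-\tfrac12\theta\dot\phi^2-2H_3U-\tfrac12\dot\phi\,(j+2\chi^2).
\]
Consider the largest subinterval about $0$ on which $E\le1$ and $(\ln r,\ln C,H_r,H_3)$ is within distance $1$ of its value for Eq.~\eqref{exact}. The constants below depend only on $t_1$.

On this interval $|\phi|\le C/k$ and $|\dot\phi|\le2$. By Eq.~\eqref{jchi}, $j$ and $dj/dt$ are bounded and $\chi=O(1/k)$. Integration by parts gives $\int_0^t\dot\phi\,j\,dt=O(1/k)$, and Gr\"onwall's inequality then gives $E=O(1/k)$. Consequently $(r,C)$ satisfies Eqs.~\eqref{limit} up to errors $O(1/k)$. A second use of Gr\"onwall's inequality shows that it is within $O(1/k)$ of Eq.~\eqref{exact}, together with two derivatives. For large $k$ this improves the assumed bounds, so the subinterval is all of $[-t_1,t_1]$.
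\end{proof}

\section{Evolution of Cosmological Observables and Energy Conditions}\label{sec4}

This section describes the solutions of Theorem~\ref{thm2}. It is not used in their construction.

\subsection{Energy density}

By (iii), the ratio of the smallest to the largest value of $\rho$ can be made as close to $1$ as we wish. In a flat FLRW bounce this ratio is zero. The density $\mu=\rho-jv$ measured by the normal observers is negative at the bounce, as Eq.~\eqref{constraints} requires when $R\le0$ and $\sigma\ne0$. It is the rest-frame density, which enters the equation of state, that stays positive.

The estimates of Section~\ref{sec5} show that $|\sigma|$ and $\dv e$ are integrable in time. By Eq.~\eqref{jN}, $ja^4$ and $Na^3$ then have positive limits as $t\to\pm\infty$, and Eq.~\eqref{speed} gives $\gamma^{1-\omega}v\propto a^{3\omega-1}$ asymptotically. The tilt is thus bounded for $\omega\le1/3$, which includes radiation. For $\omega>1/3$ it becomes extreme, and the accelerated fluid worldlines have finite proper length, as happens for tilted perfect fluids \cite{CHL}.

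\subsection{Deceleration parameter}

The deceleration parameter $q=-1-\dot H/H^2$ tends to $-\infty$ at the bounce and to $-1$ as $t\to\pm\infty$. The solution joins a contracting de Sitter phase to an expanding one. Both are sustained by the viscous pressure $\Pi\approx-\Gamma\rho$, which fails to relax because $\tau$ grows as the fluid dilutes.

\subsection{Energy conditions}

The inequalities $\rho>0$ and $\rho-P>0$ hold throughout. The null energy condition is violated, and so are the weak, strong and dominant conditions in their covariant forms. The violation measured in the rest frame, $|\rho+P|/\rho$, is arbitrarily small, whereas it is infinite at a flat FLRW bounce with $\dot H>0$.

For this fluid the violation cannot be temporary. At a bounce with $R\le0$ we have $\mu=\rho+(\rho+P)\gamma^2v^2\le0$, so $\rho+P<0$. By Eq.~\eqref{sound}, a causal solution cannot reach $\rho+P=0$.

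\section{Stability Analysis}\label{sec5}

We first control the solution at late times. The argument adapts Wald's cosmic no-hair proof \cite{Wald} to matter that violates the energy conditions. Its constants do not depend on the Bianchi type, and in particular not on $k$.

Put $\kappa=(\nu_1\nu_2\nu_3)^{2/3}$ in type IX and $\kappa=0$ otherwise. Then $\dot\kappa=-\frac23\theta\kappa$ and $R_+\le\frac32\kappa$ \cite{Wald}. Moreover $|\dv e|\le\sqrt{R_-}$. This follows from $|\dv e|\le2|\alpha|$ and Eq.~\eqref{R} in types I--VII, while $\dv e=0$ in types VIII and IX. Define
\[
\Delta_\pm=|\theta\mp3|+|\sigma|^2+|R|+\kappa+j+N+|\xi-\sqrt6|+|s-\sqrt6+\sqrt3| .
\]

\begin{lemma}\label{late}
There is $\delta_0>0$, depending only on $\omega,\zeta,b$, with the following property. A homogeneous solution with $j,N>0$ and $\Delta_+(t_1)\le\delta\le\delta_0$ exists for all $t\ge t_1$, and there
\[
\Delta_+=O(\delta),\qquad |\sigma|^2+|R|+j+N=O\big(\delta e^{-3(t-t_1)/2}\big).
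\]
It is future causally geodesically complete, $H$ has a positive limit, and the curvature tends to that of de Sitter space. The same holds towards the past with $\Delta_-$, the limit of $H$ being negative.
\end{lemma}

\begin{proof}
Write $d=\delta e^{-3(t-t_1)/2}$. Consider the largest interval on which each of $|\theta-3|$, $|\sigma|$, $\sqrt{R_-}$, $|\xi-\sqrt6|$ and $|s-\sqrt6+\sqrt3|$ is at most $1/10$. On it, Eq.~\eqref{jN} and the equation for $\kappa$ show that $j$, $N$ and $\kappa$ decay at a rate of at least $3/2$. So they are at most $d$, and $R_+=O(d)$.

Since $y=O(N^\Gamma)=O(d)$, Eqs.~\eqref{vars}--\eqref{relax} show that $W$, $\rho-\xi^2/2$, $\dot\xi$ and $\dot s$ are $O(d)$. In particular, $\xi$ and $s$ change by $O(\delta)$ and converge.

Let $Z=\theta^2/3-\xi^2/2$, so that $Z(t_1)=O(\delta)$. Equations~\eqref{constraints} and \eqref{ray} give
\begin{equation}\label{Z}
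Z=\tfrac12(|\sigma|^2-R)+O(d),\qquad \dot Z=-\tfrac23\theta\,(Z+|\sigma|^2)+O(d).
\end{equation}
Because $2\theta/3>1.9$, the second equation implies $Z\le O(d)$. The first then gives $|\sigma|^2+R_-=2Z+R_++O(d)=O(d)$, and hence $|Z|=O(d)$. Thus $\theta=\sqrt{3Z+3\xi^2/2}=3+O(\delta)$. For small $\delta$ these estimates improve all the assumed bounds.

The equations for $j$ and $N$ are linear with bounded coefficients, so neither reaches zero in finite time. The metric changes at most exponentially. The solution therefore exists for all $t\ge t_1$, and $K\to H_+\mathbb I$ with $H_+=1+O(\delta)$.

In a Fermi frame the structure constants obey a linear equation with coefficient $-H+O(|\sigma|)$, so they tend to zero. The frame components of the Riemann tensor are polynomials in these constants, $K$ and the stress tensor. They converge to their de Sitter values.

Finally, let a causal geodesic have affine parameter $\lambda$ and spatial momentum $\vec p$. Then $d^2t/d\lambda^2=-K(\vec p,\vec p)\le0$ for $t\ge t_1$. So $dt/d\lambda$ is bounded there, and since the slices are complete, the geodesic is future complete.

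Reversing time changes the signs of $K$, $J$ and the right sides of Eq.~\eqref{relax}. Only the magnitudes of the latter were used, so the same proof applies to the past.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We choose the parameters in order.

First fix $\delta\le\delta_0$ so small that the bound $\Delta_\pm=O(\delta)$ of Lemma~\ref{late} implies (iii). This is possible by Eqs.~\eqref{vars}, \eqref{W} and \eqref{sound}.

Next fix $t_1$ so large that the solution \eqref{exact}, with $N=R=\kappa=0$, $\xi=\sqrt6$ and $s=\sqrt6-\sqrt3$, has $\Delta_\pm(\pm t_1)<\delta$.

Then fix $k$ large. By Lemma~\ref{largek}, the helical solution with $N=0$ also has $\Delta_\pm(\pm t_1)<\delta$. Its $\theta$ has exactly one zero in $[-t_1,t_1]$, and $\dot\theta>0$ there.

The system of Section~\ref{sec2} is continuous on $N\ge0$, jointly with the structure constants. Its solution through our boundary data is unique, because Eq.~\eqref{jN} keeps $N=0$ and the system is smooth within that boundary. Solutions with nearby data therefore exist on $[-t_1,t_1]$ and converge uniformly to this solution as the data converge \cite[Ch.~II, Theorem 3.2]{Hartman}. By Eq.~\eqref{ray}, $\dot\theta$ converges as well.

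Hence there is a neighbourhood of the boundary data in which every solution with $N>0$ has a single bounce in $[-t_1,t_1]$, satisfies (iii) there, and has $\Delta_\pm(\pm t_1)<\delta$. The continuity of $\kappa$ in the structure constants is used in the last statement. Lemma~\ref{late} extends each such solution to all $t$ and gives (i)--(iii). The variables $y$ and $s$ are positive and bounded, $s$ is bounded away from zero, and $\xi>y$. Property (iv) then follows from Eq.~\eqref{relax} and $\mathcal T\propto sn^\omega$.

It remains to see that this neighbourhood contains physical data. Our initial $(g,K)$ has $\mu+j=3$. Lemma~\ref{data} with $v$ close to $1$ therefore supplies data with $N>0$ that satisfy the constraints and lie in the neighbourhood. They are invariant under the identifications defining the torus, and so is the solution. Lemma~\ref{data} applies equally after a small change of $\nu_3$ or $\alpha$, which gives types VIII, IX and VII$_h$.
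\end{proof}

The bounce also survives perturbations without symmetry. On any finite time interval, our solution lies in a compact subset of the region $W>0$, $0<c^2<1$. There, Eqs.~\eqref{relax} and \eqref{euler}, coupled to Einstein's equations in a wave gauge based on our solution, form a symmetric hyperbolic system, just as for a perfect fluid \cite{CB}. Solutions of such systems depend continuously on their data in Sobolev spaces of high order.

Consequently, all data on $T^3$ that satisfy the constraints and are close enough to ours have a development covering the chosen interval. If the interval contains the bounce, this development begins with an everywhere contracting slice, ends with an everywhere expanding one, and satisfies (iii) and the second law in between. We make no claim about inhomogeneous perturbations over infinite time.

\section{Conclusion}\label{sec6}

A viscous bounce in GR does not need a negative or divergent viscosity, an explicit dependence on time, a vanishing density, or positive spatial curvature. Among Bianchi universes, a bounce with positive rest-frame density is possible exactly outside types I, II, V and VI$_h$ with $-1/3\le h\le0$. On the three-torus, a helical flow of an Israel--Stewart fluid with constant $\zeta>0$ gives a causal and geodesically complete bounce with increasing entropy, for an open set of homogeneous data.

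The solutions remain far from equilibrium and end in a de Sitter phase, so an exit to a radiation era would need further physics. Outside types VII$_0$, VIII, IX and VII$_h$ with small $h$, we have proved only local existence of the bounce. Completeness in the other allowed types, inhomogeneous stability for all time, and the primordial spectra remain open.

\end{document}
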